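# Einstein and Hermitian-Ricci metrics on generalized Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Manifolds are connected, without boundary, and of dimension $2n\ge4$. For an almost Kähler structure $(\kappa,J,g)$, let $s$ be the scalar curvature, $\mathrm{Ric}_0$ the traceless Ricci tensor, and $P$ the Ricci form of the Chern connection.

The structure is *generalized Calabi–Yau* (GCY) if it comes with an $(n,0)$-form $\varepsilon$ of constant nonzero length satisfying $\bar\partial\varepsilon=0$. This implies $P=0$, and is locally equivalent to it. For $n=3$, it is *special* (SGCY, or symplectic half-flat) if $d\operatorname{Re}\varepsilon=0$.

The rigidity theorem that Bedulli and Vezzoni deduce from their Ricci formula states that **an Einstein SGCY 6-manifold is Calabi–Yau**. They write down the Einstein equations for general GCY 6-manifolds but do not solve them. We remove both "special" and "six-dimensional" from their theorem. In dimension six we then weaken "Einstein" to "$J$-invariant Ricci tensor".

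### Previous results

The following are the best results I know. References and novelty claims rest on my recollection of the literature.

* Ricci formulae in all dimensions appear in [MS] and, for almost Kähler metrics, in [TWY].
* A **compact** Einstein almost Kähler manifold is Kähler if $s\ge0$ (Sekigawa [S]), or if $c_1\cdot[\kappa]^{n-1}\ge0$ (Drăghici [D]). Noncompact non-Kähler Einstein examples exist [NP, ADM].
* Structures with $P=\lambda\kappa$ and $J$-invariant Ricci tensor are the static solutions of symplectic curvature flow. In **dimension four** they are Kähler–Einstein if compact (Streets–Tian [ST]) or complete (Ball [B2]). Twistor spaces of hyperbolic manifolds give compact non-Kähler examples, with $\lambda=0$ in dimension 6 and $\lambda>0$ in dimension 12 [FP, Po].
* Podestà and Raffero [PR] showed that SGCY manifolds with $J$-invariant Ricci tensor have constant $s$. They classified the noncompact SGCY manifolds **homogeneous** under a semisimple group, finding $SO(4,1)/U(2)$ and a family on $SU(2,1)/T^2$. These have $J$-invariant Ricci tensor, as do twistor spaces of negative anti-self-dual Einstein 4-manifolds [DM]. All compact non-Kähler SGCY examples with this property that I know from the literature are locally homogeneous.

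### New results

**Theorem 1.**

(a) *Let $M^{2n}$ be almost Kähler and Einstein, with $P=\lambda\kappa$ for a constant $\lambda$. If $\lambda\ge0$ or $n\le3$, then $M$ is Kähler. In particular, **every Einstein GCY manifold, of any dimension, is Calabi–Yau**. Neither compactness nor completeness is assumed.*

(b) *Every compact GCY manifold satisfies*
$$\int_M|\mathrm{Ric}_0|^2\ \ge\ \frac1n\int_M s^2 .$$
*For $n=3$, equality holds exactly when $\mathrm{Ric}$ is $J$-invariant. The constant is optimal whenever $3\mid n$.*

**Theorem 2.** *Let $M^6$ be almost Kähler with $J$-invariant Ricci tensor. Suppose that $s$ attains its minimum, as it does when $M$ is compact.*

(a) *If $P=\lambda\kappa$ with $\lambda>0$, then $M$ is Kähler–Einstein.*

(b) *If $M$ is GCY, then $s$ is constant, and $M$ is SGCY after multiplying $\varepsilon$ by a constant phase.*

Part (a) fails in dimension 12, by the examples above.

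**Theorem 3.** *Let $M^6$ be a compact GCY manifold whose Ricci tensor is $J$-invariant and has constant rank. Up to scale and constant phase, exactly one of the following holds.*

* *The rank is $0$, and $M$ is Calabi–Yau.*
* *The rank is $2$, and $M$ is locally isomorphic to a model* (S): *the manifold $S\times\mathbb R^4$ associated with a maximal spacelike surface $S$ in $\mathbb H^{2,2}$.*
* *The rank is $6$, and $M$ is locally isomorphic to a model* (T): *the twistor space of a negative anti-self-dual Einstein 4-manifold, with its symplectic form shifted by a closed anti-self-dual form of constant length.*

*Conversely, all these models, defined in §4, are GCY with $J$-invariant Ricci tensor of the stated rank.*

**Theorem 4.** *There are compact non-Kähler SGCY 6-manifolds with $J$-invariant Ricci tensor whose metrics are not locally homogeneous.*

I do not settle Theorem 1(a) for $\lambda<0$ and $n\ge4$, nor whether the constant rank hypothesis in Theorem 3 is automatic.

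## 2. The Ricci tensor and a Bochner identity

Assume throughout that $P=\lambda\kappa$. Let $e_i$ be a unitary frame of $T^{1,0}$ with dual coframe $\theta^i$, so that $\kappa=\mathrm i\,\theta^i\wedge\bar\theta^i$. Repeated tensor indices are summed, except in formulae involving eigenvalues.

The Chern connection $\nabla e_j=\omega^i_je_i$ of an almost Kähler manifold satisfies
$$d\theta^i=-\omega^i_j\wedge\theta^j+\Theta^i,\qquad \Theta^i=\tfrac12N_{ijk}\bar\theta^j\wedge\bar\theta^k,\tag{1}$$
$$N_{ijk}=-N_{ikj},\qquad N_{ijk}+N_{jki}+N_{kij}=0 .$$
Here $N$ is a section of $(T^{1,0})^{\otimes3}$ that vanishes exactly when $J$ is integrable. Commas denote $\nabla$-derivatives, taken from left to right.

Put $F=d\omega+\omega\wedge\omega$ and $R^i_{jk\bar l}=F^i_j(e_k,\bar e_l)$. Then $P=\mathrm i\operatorname{tr}F$ and $\overline{R^i_{jk\bar l}}=R^j_{il\bar k}$. Differentiating (1) and separating types gives
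$$(F^i_j)^{0,2}=\tfrac12N_{ikl,j}\,\bar\theta^k\wedge\bar\theta^l,\tag{2}$$
$$R^i_{jk\bar l}-R^i_{kj\bar l}=N_{ipl}\bar N_{pjk},\tag{3}$$
$$N_{ijk,\bar l}+N_{ikl,\bar j}+N_{ilj,\bar k}=0.\tag{4}$$

Define
$$X_{lj}=\tfrac12N_{lpq}\bar N_{jpq},\quad Y_{lj}=N_{pql}\bar N_{pqj},\quad Z=Y-X,\quad u=\tfrac12\sum|N_{ijk}|^2,\quad E_{jl}=N_{jli,i}.$$
The Hermitian matrices $X,Y,Z$ have traces $u,2u,u$. The cyclic identity $N_{lip}=N_{pil}-N_{ipl}$ gives
$$N_{lip}\bar N_{ipj}=-X_{lj},\qquad N_{ipl}\bar N_{pij}=Z_{lj}.$$
Since $P^{0,2}=0$, equation (2) gives $N_{ikl,i}=0$, so $E$ is symmetric. Contracting (3) gives
$$R^i_{ji\bar l}=\lambda\delta_{jl}-Z_{lj}.\tag{5}$$

The next two lemmas are versions of known identities: see [TWY] for the first, and Sekigawa's formula in the pointwise form of [ADM] for the second. I prove them in the form needed here.

**Lemma 5.** *We have*
$$\mathrm{Ric}(e_j,\bar e_l)=\lambda\delta_{jl}-2Z_{lj},\qquad \mathrm{Ric}(\bar e_j,\bar e_l)=2E_{jl}.$$
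*Hence $s=2n\lambda-4u$ and $|\mathrm{Ric}_0|^2=8|Z_0|^2+8|E|^2$, where $Z_0$ is the traceless part of $Z$. The Ricci tensor is $J$-invariant exactly when $E=0$.*

*Proof.* Put $\tau_{ij}=-N_{kij}\bar\theta^k$. This matrix is skew, and $\Theta^i=-\tau_{ij}\wedge\bar\theta^j$. So the Levi-Civita connection matrix in the frame $(e,\bar e)$ is $\begin{pmatrix}\omega&\tau\\ \bar\tau&\bar\omega\end{pmatrix}$. Its curvature has blocks
$$\hat F^i_j=F^i_j+\tau_{ip}\wedge\bar\tau_{pj},\qquad \hat F^i_{\bar j}=-\nabla N_{kij}\wedge\bar\theta^k-N_{kij}\bar\Theta^k .$$
Using (5) and (2),
$$\mathrm{Ric}(\bar e_l,e_j)=\hat F^i_j(e_i,\bar e_l)+\overline{\hat F^i_{\bar j}(e_i,e_l)}=(\lambda I-Z+X)_{lj}-Y_{lj},$$
$$\mathrm{Ric}(\bar e_l,\bar e_j)=\hat F^i_{\bar j}(e_i,\bar e_l)+\overline{\hat F^i_j(e_i,e_l)}=-N_{lij,i}-N_{jil,i}.\qquad\square$$

Because $\tau$ has type $(0,1)$, the Riemannian divergence of a vector field $U_le_l$ is $U_{l,l}$. In particular, $\Delta u:=\operatorname{div}\operatorname{grad}u=2u_{,\bar ll}$.

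Set
$$W_{ijkl}=\hat F^i_{\bar j}(\bar e_k,\bar e_l)=N_{kij,\bar l}-N_{lij,\bar k},\qquad Q=2\operatorname{tr}XY-\operatorname{tr}Z^2 .$$
Pair symmetry of the Riemann tensor gives $W_{ijkl}=W_{klij}$.

**Lemma 6.** *If $E=0$, then*
$$\tfrac12\Delta u=\tfrac14|W|^2+\lambda u+Q.\tag{6}$$
*If $M$ is compact, with $E$ arbitrary, then*
$$\int|E|^2=\int\left(\tfrac14|W|^2+\lambda u+Q\right).\tag{7}$$

*Proof.* Let $U_l=\bar N_{kij}N_{ikl,\bar j}=\frac12\bar N_{kij}W_{ijkl}$. Then
$$U_{l,l}=\tfrac14|W|^2+\bar N_{kij}N_{ikl,\bar jl}.$$
The torsion has no $(1,1)$-part, so
$$N_{ikl,\bar jl}=E_{ik,\bar j}+R^i_{pl\bar j}N_{pkl}+R^k_{pl\bar j}N_{ipl}+R^l_{pl\bar j}N_{ikp}.$$
Contract the three curvature terms with $\bar N_{kij}$.

* In the first, skew-symmetrize in $i,j$. The conjugate of (3) gives $\frac12\bar N_{kij}N_{qij}\bar N_{pql}N_{pkl}=\operatorname{tr}XY$.
* In the second, skew-symmetrize in $p,l$. Equation (3) gives $\frac12\bar N_{kij}N_{kqj}\bar N_{qpl}N_{ipl}=\operatorname{tr}XY$.
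* By (5), the third gives $\lambda u-\operatorname{tr}Z^2$.

Thus
$$U_{l,l}=\tfrac14|W|^2+\bar N_{kij}E_{ik,\bar j}+\lambda u+Q.$$
Integration by parts proves (7).

If $E=0$, the identity $\operatorname{div}\mathrm{Ric}=\frac12ds$ reads $Z_{lj,\bar j}=u_{,\bar l}$. There are no $\tau$-terms, because $\tau(e_j)=0$ and $\mathrm{Ric}(e_i,e_j)=0$. Differentiating $Z_{lj}=N_{ipl}\bar N_{pij}$ and using $E=0$ also gives $Z_{lj,\bar j}=U_l$. Hence $U_l=u_{,\bar l}$, which proves (6). $\square$

Since $\operatorname{tr}(X+Y)=3u$ and $\operatorname{tr}Z=u$, we have
$$Q=\tfrac12|X+Y|^2-\tfrac32|Z|^2\ \ge\ \frac{3u^2}{n}-\tfrac32|Z_0|^2,\tag{8}$$
with equality exactly when $X+Y$ is scalar.

**Proof of Theorem 1(a) for $\lambda\ge0$ or $n=2$.** The Einstein condition gives $E=0$, $Z_0=0$ and $s$ constant. So $u$ is constant. By (6) and (8),
$$0\ge\lambda u+3u^2/n.$$
For $\lambda\ge0$ this forces $u=0$. In the GCY case $\varepsilon$ is then holomorphic of constant length, hence parallel.

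If $n=2$, write $N_{ijk}=v_i\epsilon_{jk}$. Then $Z=|v|^2I-vv^*$, which is scalar only if $v=0$. $\square$

**Proof of the inequality in Theorem 1(b).** By Lemma 5, (7) and (8),
$$\frac3{16}\int|\mathrm{Ric}_0|^2\ \ge\ \int\left(|E|^2+\tfrac32|Z_0|^2\right)\ \ge\ \frac3n\int u^2=\frac3{16n}\int s^2.\qquad\square\tag{9}$$

## 3. Dimension six

Let $n=3$ and write $N_{ijk}=A^i_l\epsilon_{ljk}$, where $\epsilon_{ljk}$ is the permutation symbol. The cyclic identity says that $\operatorname{tr}A=0$. With $\xi=\operatorname{tr}\omega$,
$$\nabla A=dA+[\omega,A]+\xi A,\qquad u=|A|^2,\qquad X=AA^*,\qquad Y=uI-A^*A.$$
Equation (4) and the definitions of $E$ and $W$ give
$$A^i_{j,\bar j}=0,\qquad E=0\iff A^i_{j,k}=A^i_{k,j},\qquad W=0\iff A^k_{m,\bar l}=A^l_{m,\bar k}.\tag{10}$$

The key fact is that $Q$ has a sign in this dimension.

**Lemma 7.** *We have $Q=|A|^4-|\operatorname{tr}A^2|^2\ge0$. If $A\neq0$, equality holds exactly when $A^*=cA$ with $|c|=1$.*

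*Proof.* Expanding,
$$Q=4\operatorname{tr}XY-\operatorname{tr}X^2-\operatorname{tr}Y^2=3u^2-4\operatorname{tr}(A^2A^{*2})-2\operatorname{tr}\big((AA^*)^2\big).$$
Every traceless $3\times3$ matrix $T$ satisfies $\operatorname{tr}T^4=\frac12(\operatorname{tr}T^2)^2$. Take $T=A+tA^*$ and compare coefficients of $t^2$:
$$4\operatorname{tr}(A^2A^{*2})+2\operatorname{tr}\big((AA^*)^2\big)=2u^2+|\operatorname{tr}A^2|^2.$$
This gives the formula. The rest is Cauchy–Schwarz for $\operatorname{tr}A^2=\langle A,A^*\rangle$. $\square$

On a GCY manifold, normalize $\varepsilon$ and use frames with $\varepsilon=2\sqrt2\,\Upsilon$, where $\Upsilon=\theta^1\wedge\theta^2\wedge\theta^3$. The condition $\bar\partial\Upsilon=0$ says that $\xi=0$. Put $\sigma=\mathrm iA^i_j\theta^j\wedge\bar\theta^i$. In the notation of Bedulli–Vezzoni, $2\sqrt2\,\sigma=\pi_2+\mathrm i\sigma_2$. From (1) and (10),
$$d\Upsilon=-\sigma\wedge\kappa,\qquad (d\sigma)^{3,0}=-\mathrm iu\Upsilon,\qquad E=0\iff(d\sigma)^{2,1}=0.\tag{11}$$
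Multiplying $\Upsilon$ by a constant phase multiplies $A$ by that phase. Also, $A$ is Hermitian exactly when $d\operatorname{Im}\Upsilon=0$, that is, when $-\mathrm i\varepsilon$ is special.

**Proof of Theorem 2.** By (6) and Lemma 7, $u$ is subharmonic. It attains its maximum, so it is constant. Therefore $W=0$, $Q=0$ and $\lambda u=0$. This proves (a).

For (b) we may assume $u>0$. Then $A^*=cA$ for a smooth function $c$ with $|c|=1$. By (10), both $A^i_{j,k}$ and $(A^*)^i_{j,k}$ are symmetric in $j,k$. Hence
$$c_{,k}A^i_j=c_{,j}A^i_k.$$
A nonzero traceless normal matrix has rank at least two, so $\partial c=0$. Since $|c|=1$, $c$ is constant. A constant phase therefore makes $A$ Hermitian. $\square$

**End of the proof of Theorem 1(b).** Equality in (9) forces $E=0$. Conversely, let $n=3$ and $E=0$. The preceding proof shows that $W=0$ and that $A$ is normal. Then $X+Y=uI$, and equality holds in (9).

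Compact examples with $E=0$ and constant $s\ne0$ exist: take model (T) over a compact oriented hyperbolic 4-manifold. They satisfy $|\mathrm{Ric}|^2=s^2/2$, so the product of $m$ copies of one gives equality for $n=3m$. $\square$

**End of the proof of Theorem 1(a).** Let $n=3$, with $\lambda$ arbitrary, and suppose that the constant $u$ is positive. The equation $Z_0=0$ says
$$AA^*+A^*A=\tfrac23uI.$$
It implies that $A^2$ commutes with $A^*$. So $A^2$ is normal, and its eigenspaces are invariant under $A$ and $A^*$.

If $A^2$ were scalar, then $\operatorname{tr}A=0$ would force $A^2=0$. Then $A$ would have rank at most one, and $AA^*+A^*A$ rank at most two, which is impossible.

So $A^2$ has a simple eigenvalue, and $A=(a)\oplus A'$ orthogonally, with $|a|^2=u/3$. Since $\operatorname{tr}A'=-a\neq0$, Cayley–Hamilton expresses $A'$ as a polynomial in $A'^2$. Thus $A$ is normal. Its eigenvalues $a_i$ have equal modulus and sum zero, so they are $a$ times the three cube roots of unity.

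Choose a smooth local unitary eigenframe, and adjust the phase of $e_1$ so that the $a_i$ are constant. Then
$$(\nabla A)^i_j=(a_j-a_i)\omega^i_j+\delta_{ij}a_i\xi .$$
For fixed $i\ne j$, the symmetry $A^j_{i,j}=A^j_{j,i}$ gives
$$(a_i-a_j)\omega^j_i(e_j)=a_j\xi(e_i).$$
Conjugating and using $\bar a_i=u/(3a_i)$, we obtain
$$(a_j-a_i)\omega^i_j(\bar e_j)=a_i\xi(\bar e_i).$$
The first identity in (10) now reads $3a_i\xi(\bar e_i)=0$. Since $\xi$ is imaginary, $\xi=0$. So $P=\mathrm i\,d\xi=0$, and the case $\lambda=0$ gives $u=0$, a contradiction. $\square$

Finally, suppose that $M$ is GCY and $A$ is Hermitian with eigenvalues $a_i$. Lemma 5 gives $\mathrm{Ric}=4A^2-2uI$. Its eigenvalues on the three complex eigenlines of $A$ are
$$4a_2a_3,\qquad4a_3a_1,\qquad4a_1a_2.\tag{12}$$

## 4. The models

This section proves the converse statement in Theorem 3.

### Model (S)

The construction is a six-dimensional analogue of the $G_2$ constructions from maximal spacelike submanifolds due to Baraglia [Ba] and Ball [B1].

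Let $(V,\kappa_V)$ be a real symplectic 4-space. The formula $x\wedge y=\langle x,y\rangle\kappa_V^2$ defines a form of signature $(2,3)$ on the primitive 2-forms. Let $\mathbb H^{2,2}$ be the quadric $\langle x,x\rangle=-1$. Let $f:S\to\mathbb H^{2,2}$ be a spacelike immersed surface that is maximal, meaning that its mean curvature vanishes. Equivalently, $\Delta f=2f$ in the induced metric.

Write $df=\alpha^1f_1+\alpha^2f_2$ in an orthonormal coframe. The forms $\kappa_V,f_1,f_2$ are orthonormal for the wedge pairing. So $f_1-\mathrm if_2$ is a complex volume form for a complex structure on $V$, for which $\kappa_V$ is a definite $(1,1)$-form. Orient $S$ so that $\kappa_V$ is positive. Then
$$\kappa=\alpha^1\wedge\alpha^2+\kappa_V,\qquad \varepsilon=(\alpha^1+\mathrm i\alpha^2)\wedge(f_1-\mathrm if_2)$$
is an $SU(3)$-structure on $S\times V$ with $d\kappa=0$.

Regard $f$ as a 2-form on $S\times V$. It is primitive of type $(1,1)$, with eigenvalues $1,0,-1$ and kernel $TS$. We have $\varepsilon=df+\mathrm i*_Sdf$, so
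$$\operatorname{Re}\varepsilon=df,\qquad d\varepsilon=\mathrm i\,\alpha^1\wedge\alpha^2\wedge\Delta f=2\mathrm i\,f\wedge\kappa.\tag{13}$$
Thus the structure is SGCY, and $\sigma$ is a nonzero constant multiple of $f$. By (11), $\mathrm{Ric}$ is $J$-invariant. By (12), it has rank two and kernel $TV$.

### Model (T)

Let $(B,h)$ be an oriented Riemannian 4-manifold. On its oriented orthonormal frame bundle, let $\phi^1,\phi^2$ be the complex unitary tautological forms. Write the Levi-Civita form as
$$\Gamma=\begin{pmatrix}\psi&\mathsf e\,\bar\phi^3\\ \mathsf e\,\phi^3&\bar\psi\end{pmatrix},\qquad \mathsf e=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
where $\psi$ is $\mathfrak u(2)$-valued. Put $\chi=\operatorname{tr}\psi$, $k_j=\mathrm i\phi^j\wedge\bar\phi^j$ (no sum), and $\Phi=\phi^1\wedge\phi^2\wedge\phi^3$. The first structure equation is
$$d\phi^1=-\psi^1_b\wedge\phi^b+\bar\phi^2\wedge\bar\phi^3,\qquad d\phi^2=-\psi^2_b\wedge\phi^b+\bar\phi^3\wedge\bar\phi^1.\tag{14}$$

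The curvature of $\Lambda^+$ has components $d\bar\phi^3+\chi\wedge\bar\phi^3$ and $d\chi+2\phi^3\wedge\bar\phi^3$. The metric is anti-self-dual with $\mathrm{Ric}_h=-3h$ exactly when these equal their values for constant curvature $-1$. Those values are $-\phi^1\wedge\phi^2$ and $-\sum_{b\le2}\phi^b\wedge\bar\phi^b$. So the condition is
$$d\phi^3=\chi\wedge\phi^3-\bar\phi^1\wedge\bar\phi^2,\tag{15}$$
$$-\mathrm i\,d\chi=\kappa_0:=k_1+k_2+2k_3.\tag{16}$$

Assume these equations. On the twistor space, the quotient of the frame bundle by $U(2)$, declare the $\phi^j$ to have type $(1,0)$. This is the Eells–Salamon structure. The forms $k_1+k_2$, $k_3$ and $\Phi$ descend. By (14) and (15), $d\Phi$ has type $(2,2)$, and
$$d(k_1+k_2)=4\operatorname{Im}\Phi,\qquad dk_3=-2\operatorname{Im}\Phi.\tag{17}$$

Let $\beta$ be a closed anti-self-dual form on $B$ with constant $|\beta|^2=2t^2$, where $0\le t<1$. In suitable frames its pullback is $t(k_1-k_2)$. Model (T) is given by
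$$\kappa=\kappa_0+\beta,\qquad \Upsilon=\sqrt{2(1-t^2)}\,\Phi .$$
It is GCY, and $A$ is a positive constant multiple of $\operatorname{diag}(1+t,1-t,-2)$. So $\sigma$ is a constant linear combination of $k_1+k_2$, $k_3$ and $\beta$. By (17), (11) and (12), $\mathrm{Ric}$ is $J$-invariant of rank six.

## 5. Proof of Theorem 3

By Theorem 2 and its proof, we may take $A$ Hermitian and $u$ constant. If $u=0$, then $M$ is Calabi–Yau, so assume $u>0$.

By (12), constant rank means that $\det A$ vanishes either everywhere or nowhere. We use only the weaker fact that $\det A$ does not change sign. Replacing $\Upsilon$ by $-\Upsilon$ if necessary, we have everywhere
$$a_1\ge a_2\ge0>a_3 .$$

### Step 1. The eigenvalues are constant

The eigenvalue $a_3$ is simple. Use $SU(3)$-frames with $e_3$ in its eigenline. Then
$$\eta=\sum_{j\le2}\omega^3_j\wedge\omega^j_3$$
is a globally defined smooth 2-form. Since $F^3_3=d\omega^3_3+\eta$, the second Bianchi identity gives
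$$d\eta=\sum_{j\le2}\left(F^3_j\wedge\omega^j_3-\omega^3_j\wedge F^j_3\right).$$

Diagonalize $A$ at a given point, and put $\nu_k=\frac12\epsilon_{kpq}\theta^p\wedge\theta^q$. At that point, for $j\le2$,
$$(a_j-a_3)\,\omega^3_j=\sum_k\left(A^3_{j,k}\theta^k+\overline{A^j_{3,k}}\,\bar\theta^k\right),\qquad \omega^j_3=-\overline{\omega^3_j}.$$
By (2), (10) and (1),
$$(F^p_q)^{2,0}=-\sum_k\overline{A^q_{p,k}}\,\nu_k,\qquad d\bar\Upsilon=\sum_ka_k\,\nu_k\wedge\bar\nu_k .$$
Consequently, summing over $j\le2$ and $k\le3$,
$$d\eta\wedge\bar\Upsilon=\sum\frac{|A^3_{j,k}|^2+|A^j_{3,k}|^2}{a_j-a_3}\,\Upsilon\wedge\bar\Upsilon,$$
$$\eta\wedge d\bar\Upsilon=\sum\frac{a_k\left(|A^j_{3,k}|^2-|A^3_{j,k}|^2\right)}{(a_j-a_3)^2}\,\Upsilon\wedge\bar\Upsilon .$$
Stokes' theorem applied to $\eta\wedge\bar\Upsilon$ yields
$$\int_M\sum_{j\le2,\ k\le3}\frac{(a_j-a_3-a_k)|A^3_{j,k}|^2+(a_j-a_3+a_k)|A^j_{3,k}|^2}{(a_j-a_3)^2}=0.\tag{18}$$

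Every coefficient is nonnegative:

* $a_j-a_3-a_k$ equals $-a_3$ if $k=j$, equals $2a_j$ if $\{j,k\}=\{1,2\}$, and equals $a_j-2a_3$ if $k=3$.
* $a_j-a_3+a_k$ is positive if $k\le2$, and equals $a_j$ if $k=3$.

So every term in (18) vanishes. Using $a_1>0$, the symmetry in (10), and $\operatorname{tr}A=0$, we get
$$A^3_{p,q}=0\ \ (p,q\le3),\qquad A^j_{3,k}=0\ \ (j,k\le2),\qquad a_jA^j_{3,3}=0\ \ (j\le2).\tag{19}$$
In particular $da_3=0$. Since $\operatorname{tr}A$ and $\operatorname{tr}A^2$ are constant, all three eigenvalues are constant. We can therefore use smooth local eigenframes, in which
$$(\nabla A)^i_j=(a_j-a_i)\omega^i_j.$$

### Step 2. The case $a_2>0$

By (19), $\omega^3_1=\omega^3_2=0$. Put $\phi^j=c_j\theta^j$, where
$$c_1=\sqrt{-a_2a_3},\qquad c_2=\sqrt{-a_1a_3},\qquad c_3=\sqrt{a_1a_2}.$$

If $a_1=a_2$, let $\psi$ be the upper $2\times2$ block of $\omega$. If $a_1\ne a_2$, then (10), (19) and constancy of the eigenvalues give $\omega^1_2=x\theta^2+y\bar\theta^1$ for some functions $x,y$. In that case define a skew-Hermitian matrix $\psi$ by
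$$\psi^1_1=\omega^1_1,\qquad\psi^2_2=\omega^2_2,\qquad\psi^1_2=\frac{x}{c_1}\phi^2+\frac{y}{c_2}\bar\phi^1 .$$
In both cases (1) becomes (14) and (15), so (17) also holds.

Differentiating (15) gives
$$(-\mathrm i\,d\chi-k_1-k_2)\wedge\phi^3=0.$$
The form in parentheses is real, so it equals $bk_3$ for a function $b$. Differentiate $-\mathrm i\,d\chi=k_1+k_2+bk_3$ and take the $(3,0)$-part. By (17), $b=2$. Thus (16) holds.

By (14), the distribution $\phi^1=\phi^2=0$ is integrable, and the metric with unitary coframe $\phi^1,\phi^2$ descends to its local leaf space $B$. This coframe defines a map to the orthonormal frame bundle of $B$. By Cartan's lemma, the Levi-Civita form pulls back to the matrix $\Gamma$ built from $\psi$ and $\phi^3$. The induced map to the twistor space is a local diffeomorphism, because $\phi^1,\phi^2,\phi^3$ is a complex coframe. Equations (15) and (16) say that $B$ is anti-self-dual with $\mathrm{Ric}_h=-3h$.

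Finally,
$$2a_1a_2\,\kappa=\kappa_0+t(k_1-k_2),\qquad t=\frac{a_1-a_2}{a_1+a_2}\in[0,1).$$
The form $t(k_1-k_2)$ is closed and horizontal, so it descends to $B$. There it is anti-self-dual with squared length $2t^2$. This is model (T).

### Step 3. The case $a_2=0$

Rescale so that $A=\operatorname{diag}(a,0,-a)$ with $a=1/\sqrt2$. Step 1 applies to both $A$ and $-A$. Hence the only possibly nonzero components $A^i_{j,k}$ are $A^2_{1,1}$ and $A^2_{3,3}$.

In this step $j\in\{1,3\}$, and repeated indices are not summed. We have $\omega^1_3=0$ and $\omega^j_2=-x_j\bar\theta^j$ for some functions $x_j$. Write $\omega_i=\omega^i_i$ and $\vartheta=(\theta^1,\theta^3)^T$. Then (1) becomes
$$d\theta^2=-\omega_2\wedge\theta^2,\qquad d\vartheta=-D\wedge\vartheta-C\wedge\bar\vartheta,\tag{20}$$
where
$$D=\begin{pmatrix}\omega_1&0\\0&\omega_3\end{pmatrix},\qquad C=\begin{pmatrix}x_1\theta^2&-a\bar\theta^2\\-a\bar\theta^2&x_3\theta^2\end{pmatrix}.$$

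The real distribution $\mathcal V=\ker\theta^2$ is integrable. Since $C$ is symmetric, $\begin{pmatrix}D&C\\\bar C&\bar D\end{pmatrix}$ defines a connection $\nabla'$ on $\mathcal V$ preserving $\kappa|_{\mathcal V}$. We claim that $\nabla'$ is flat.

Using $\omega_1+\omega_2+\omega_3=0$, one finds that its curvature blocks $dD+C\wedge\bar C$ and $dC+D\wedge C+C\wedge\bar D$ are diagonal. Their entries are, respectively,
$$G_j=d\omega_j+(|x_j|^2-a^2)\theta^2\wedge\bar\theta^2\qquad\text{and}\qquad\mu_j\wedge\theta^2,$$
where $\mu_j=dx_j+x_j(2\omega_j-\omega_2)$. Differentiating (20) gives
$$d\omega_2\wedge\theta^2=0,\qquad G_j\wedge\theta^j+\mu_j\wedge\theta^2\wedge\bar\theta^j=0.\tag{21}$$

The second equation implies $G_j\wedge\theta^j\wedge\theta^2=0$ and $G_j\wedge\theta^j\wedge\bar\theta^j=0$. Since $G_j$ is imaginary, it is a combination of
$$\theta^j\wedge\bar\theta^j,\qquad\theta^j\wedge\bar\theta^2,\qquad\theta^2\wedge\bar\theta^j.$$
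The first equation in (21) shows that $G_1+G_3$ is a multiple of $\theta^2\wedge\bar\theta^2$. Therefore $G_1=G_3=0$, and $\mu_j\in\operatorname{span}(\theta^2,\bar\theta^j)$.

Each leaf of $\mathcal V$ is complete, because $M$ is compact, and $d\omega_j=0$ along it. On its universal cover, choose eigenframes with all $\omega_i=0$. Then $\theta^1,\theta^3$ are closed and identify the cover with Euclidean $\mathbb C^2$. There $dx_j$ is a multiple of $\bar\theta^j$, so $x_j$ is antiholomorphic. It is bounded, since $|x_j|$ is a continuous function on $M$. By Liouville's theorem it is constant.

Thus $\mu_j$ vanishes on $\mathcal V$, so it is a multiple of $\theta^2$. This proves that $\nabla'$ is flat.

Locally trivialize $(\mathcal V,\kappa|_{\mathcal V})$ as $(V,\kappa_V)$ using $\nabla'$-parallel sections. By (20), the orthogonal projection $TM\to\mathcal V$ is then a closed $V$-valued 1-form, say $dv$. The map $v$ and the projection to the local leaf space $S$ identify $M$ locally with $S\times V$. The metric defined by $\theta^2$ descends to $S$. So we may take $\sqrt2\,\theta^2=\alpha^1+\mathrm i\alpha^2$ with $\alpha^1,\alpha^2$ an orthonormal coframe on $S$, and then $\kappa=\alpha^1\wedge\alpha^2+\kappa_V$.

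The form
$$f=\sigma/a=\mathrm i(\theta^1\wedge\bar\theta^1-\theta^3\wedge\bar\theta^3)$$
is $\nabla'$-parallel along the leaves, so it defines a map $f:S\to\mathbb H^{2,2}$. For $\varepsilon'=-2\sqrt2\,\mathrm i\Upsilon$, equation (11) gives
$$df=\operatorname{Re}\varepsilon',\qquad d\varepsilon'=2\mathrm if\wedge\kappa.$$
The first equation says that $f$ is a spacelike isometric immersion and that $\varepsilon'=df+\mathrm i*_Sdf$. As in (13), the second then says $\Delta f=2f$. This is model (S). $\square$

## 6. Proof of Theorem 4

We use two results on representations of the fundamental group of a closed oriented surface $\Sigma$ of genus at least two. A representation is *maximal* if its Toledo invariant is maximal.

* **Audibert [Au].** For some such $\Sigma$, there is a maximal representation $\rho:\pi_1\Sigma\to Sp(4,\mathbb R)$ with Zariski-dense image contained in $Sp(4,\mathbb Z)$.
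* **Collier–Tholozan–Toulisse [CTT].** Every maximal representation $\pi_1\Sigma\to SO_0(2,3)$ admits an equivariant maximal spacelike embedding $\widetilde\Sigma\to\mathbb H^{2,2}/\{\pm1\}$.

Let $V=\mathbb R^4$. The action on primitive 2-forms is the double cover $Sp(4,\mathbb R)\to SO_0(2,3)$, which preserves maximality. Apply the second result to $\rho$ and lift the embedding to the quadric. After passing to a double cover of $\Sigma$ if necessary, we obtain a $\rho$-equivariant maximal immersion $f:\widetilde\Sigma\to\mathbb H^{2,2}$. The image of $\rho$ remains Zariski dense.

Model (S) on $\widetilde\Sigma\times V$ is invariant under $\pi_1\Sigma$ and under translations of $V$. It therefore descends to the compact manifold
$$M=\big(\widetilde\Sigma\times\mathbb R^4/\mathbb Z^4\big)/\pi_1\Sigma.$$
By §4, $M$ is non-Kähler and SGCY, with $J$-invariant Ricci tensor.

The lifted metric has the form $g_{\widetilde\Sigma}+h_y$, where $h_y$ is a $\kappa_V$-compatible inner product on $V$ depending on $y\in\widetilde\Sigma$. The map $y\mapsto h_y$ is an immersion. Indeed, $h_y$ smoothly determines its plane of primitive self-dual forms, which is $df(T_y\widetilde\Sigma)$. This plane has nonzero derivative in every direction $w\ne0$, because $\langle\partial_w\partial_wf,f\rangle=-|w|^2$.

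Suppose that the metric is locally homogeneous. Since $\widetilde\Sigma\times V$ is simply connected, Nomizu's extension theorem [N] shows that global Killing fields span each tangent space.

A Killing field preserves $\ker\mathrm{Ric}=TV$ and its orthogonal complement, so it has the form $K_1(y)+K_2(v)$. The Killing equation along $V$ is
$$dh_y(K_1)+\mathcal L_{K_2}h_y=0.$$
Thus $K_2$ has constant symmetrized derivative, and so it is affine.

Let $\mathfrak h\subset\mathfrak{gl}(V)$ be the space of linear parts of the fields $K_2$. Write $L\cdot h=h(L\cdot,\cdot)+h(\cdot,L\cdot)$. Since the vectors $K_1(y)$ span $T_y\widetilde\Sigma$,
$$\dim(\mathfrak h\cdot h_y)=\dim dh_y(T_y\widetilde\Sigma)=2.\tag{22}$$

The space $\mathfrak h$ is invariant under conjugation by the image of $\rho$, hence under $Sp(V)$ by Zariski density. Now
$$\mathfrak{gl}(V)=\mathbb RI\oplus\mathfrak{sp}(V)\oplus\mathfrak m$$
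is a sum of irreducible modules of dimensions $1,10,5$. So $\mathfrak h$ is a sum of some of them. Their images under $L\mapsto L\cdot h_y$ have dimensions $1,6,3$, respectively. Hence $\dim(\mathfrak h\cdot h_y)$ is at most $1$ or at least $3$, contradicting (22). $\square$
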